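\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal bounds for embedded eigenvalues]{A short proof of the optimal bounds for embedded eigenvalues of discrete Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the half-line discrete Schr\"odinger operator $H=\Delta+V$ with $V(n)=O(1/n)$. Chu, Liu and Lyu recently found the least value of $\limsup\abs{nV(n)}$ for which $2\cos(\pi p/q)$, with $q$ odd, can be an eigenvalue of $H$. We give a short elementary proof of their theorem, based on the maximum of a solution over one period. We also reprove, by an explicit construction, their result that the critical coefficient is attained at every energy in $(-2,2)$.
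\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Let $V$ be a real sequence, and let $H=\Delta+V$ be the discrete Schr\"odinger operator on $\ell^2(\mathbb N)$. A number $E$ is an eigenvalue of $H$ if the equation
\begin{equation}\label{eq}
u(n+1)+u(n-1)+V(n)u(n)=Eu(n),\qquad n\geq1,
\end{equation}
has a nonzero square summable solution that obeys the boundary condition
\begin{equation}\label{bc}
u(1)\cos\varphi-u(0)\sin\varphi=0.
\end{equation}
When $V$ tends to zero, the essential spectrum is $[-2,2]$. Fix an energy in its interior,
\[
E=2\cos\pi k,\qquad 0<k<1,
\]
and measure the size of the potential by
\[
a(V):=\limsup_{n\to\infty}\abs{nV(n)}.
\]
The problem is to find the infimum $\mathcal C(k)$ of $a(V)$ over the potentials for which $E$ is an eigenvalue.

In the continuous setting, von Neumann and Wigner \cite{vNW} produced a positive eigenvalue with a potential of order $1/x$, and Kato \cite{Kato} showed that a potential of order $o(1/x)$ cannot do so. The sharp coefficient on the half line is $\frac\pi2\sqrt E$, by a theorem of Atkinson and Everitt \cite{AE}.

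On the lattice the answer depends on the arithmetic of $k$. For rational $k$, write $k=p/q$ in lowest terms. Put
\[
A_0=\frac2\pi,\qquad
A_q=\frac{2}{q\sin\frac\pi q}\quad(q\text{ even}),\qquad
B_q=\frac{1+\cos\frac\pi q}{q\sin\frac\pi q}\quad(q\text{ odd}).
\]
Liu \cite{Liu}, building on Remling \cite{Remling}, proved that $\mathcal C(k)=\sin\pi k/A_0$ for irrational $k$ and that $\mathcal C(k)=\sin\pi k/A_q$ for even $q$. For odd $q$ his upper and lower bounds did not match. That case was settled by Chu, Liu and Lyu, and our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{CLL}}]\label{main}
Let $k=p/q\in(0,1)$ with $(p,q)=1$ and $q\geq3$ odd, and let $E=2\cos\pi k$.
\begin{enumerate}[(i)]
\item If $a(V)<\sin\pi k/B_q$, then $E$ is not an eigenvalue of $\Delta+V$.
\item Given $\varepsilon>0$ and a boundary condition \eqref{bc}, there is a potential $V$ with $a(V)<\sin\pi k/B_q+\varepsilon$ for which $E$ is an eigenvalue of $\Delta+V$.
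\end{enumerate}
Thus $\mathcal C(k)=\sin\pi k/B_q$.
\end{theorem}

\begin{remark}
Part (ii) is due to Liu \cite{Liu}, and part (i) is the contribution of \cite{CLL}. The proof of (i) given there estimates the Pr\"ufer radius. It classifies the accumulation sets of the Pr\"ufer angle, partitions each orbit into small phase windows, and balances the angular drift in each window or pair of reflected windows. We prove both parts directly from \eqref{eq}, without using any result of \cite{CLL} or \cite{Liu}.
\end{remark}

There are two ideas.

\medskip
\noindent\textbf{1. The maximum over one period.}
Let $M_m$ be the maximum of $\abs u$ on the $m$th block of $q$ consecutive sites, and suppose that it is attained at $n$. We bound $M_{m+1}$ from below by the single value $\abs{u(n+q)}$. The difference between $u(n+q)$ and $\pm u(n)$ is an explicit sum of $q-1$ terms. Because $n$ is a maximum point and $q$ is odd, the triangle inequality bounds this sum by a quantity that, to leading order, does not depend on the phase of the solution. The bound is exactly the sharp one, so the motion of the phase never has to be studied.

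The block maximum was suggested by a trigonometric identity of Chu, Liu and Lyu; see Remark \ref{origin}. On the plane of free solutions it is a norm whose unit ball is a polygon. Such norms are familiar as Lyapunov functions in control theory \cite{MP}.

\medskip
\noindent\textbf{2. An explicit eigenfunction.}
For existence, we prescribe $(\Delta-E)u$, recover $u$ by variation of constants, and read off $V$ from \eqref{eq}. Choosing the eigenfunction first is the method of von Neumann and Wigner \cite{vNW}; see \cite{JNW} for Jacobi matrices. The sign pattern of our potential comes from \cite{AE,Liu}. Since we choose the decay rate of $u$ in advance, the construction reaches the critical coefficient at no extra cost. With small changes it works at all energies, and gives the second theorem of \cite{CLL} as well.

\begin{theorem}[{\cite[Theorem 1.4]{CLL}}]\label{main2}
Let $E=2\cos\pi k$ with $0<k<1$. Let $\mu=B_q$, $A_q$ or $A_0$ according as $k$ has odd denominator $q$, has even denominator $q$, or is irrational. For each boundary condition \eqref{bc}, there is a potential $V$ with $a(V)=\sin\pi k/\mu$ for which $E$ is an eigenvalue of $\Delta+V$.
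\end{theorem}

\subsection*{Notation}
We write $\kappa=\pi k$ and set $\sgn0=0$. A \emph{free solution} is a solution of \eqref{eq} with $V=0$, that is, a linear combination of $\cos n\kappa$ and $\sin n\kappa$.

\medskip
Section \ref{sec2} contains two elementary lemmas, from which Theorem \ref{main}(i) is deduced in Section \ref{sec3}. Theorem \ref{main2} is proved in Section \ref{sec4}. Its odd case, which comes first, contains Theorem \ref{main}(ii).

\section{Two Basic Lemmas}\label{sec2}

Throughout this section and the next, $k=p/q$ with $(p,q)=1$ and $q\geq3$ odd.

\begin{lemma}\label{period}
Every solution of \eqref{eq} satisfies
\begin{equation}\label{step}
(-1)^pu(n+q)=u(n)+\frac1{\sin\kappa}\sum_{j=1}^{q-1}V(n+j)\,u(n+j)\sin j\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{eq} at $n+j$ by $\sin j\kappa$ and sum over $1\leq j\leq q-1$. The sequence $\sin j\kappa$ is a free solution that vanishes at $j=0$ and $j=q$. Hence the terms not involving $V$ cancel, except for $u(n)\sin\kappa$ and $u(n+q)\sin(q-1)\kappa=-(-1)^pu(n+q)\sin\kappa$.
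\end{proof}

\begin{lemma}\label{trig}
Let $w(j)=\cos j\kappa+b\sin j\kappa$ with $b\in\R$. Then $\abs w$ is $q$-periodic, and
\begin{equation}\label{maxw}
\max_j\abs{w(j)}\geq\cos\frac\pi q+\abs b\sin\frac\pi q.
\end{equation}
If $\abs b\leq\tan\frac\pi{2q}$, then
\begin{equation}\label{sumw}
\sum_{j=1}^{q-1}\abs{w(j)\sin j\kappa}=\frac12\sum_{j=1}^{q-1}\abs{\sin2j\kappa}=\frac{qB_q}2.
\end{equation}
\end{lemma}

\begin{proof}
We have $w(j+q)=(-1)^pw(j)$. Modulo $\pi$, the angles $j\kappa$ run through all multiples of $\pi/q$, and the angles $\pm\pi/q$ give \eqref{maxw}.

Since $q$ is odd, these angles stay at distance at least $\frac\pi{2q}$ from $\frac\pi2+\pi\Z$. Thus $\abs{\tan j\kappa}\leq\cot\frac\pi{2q}$. For $\abs b\leq\tan\frac\pi{2q}$ it follows that $1+b\tan j\kappa\geq0$, and so
\[
\abs{w(j)\sin j\kappa}=\tfrac12\abs{\sin2j\kappa}\,(1+b\tan j\kappa).
\]
The terms containing $b$ cancel under $j\mapsto q-j$. Finally, $(2p,q)=1$ gives
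\[
\sum_{j=1}^{q-1}\abs{\sin2j\kappa}=\sum_{l=1}^{q-1}\sin\frac{l\pi}q=\cot\frac\pi{2q}=qB_q.\qedhere
\]
\end{proof}

\section{The Sharp Bound for Odd Denominators}\label{sec3}

\begin{proof}[\textbf{Proof of Theorem \ref{main}(i)}]
Put $a_*=\sin\kappa/B_q$, and choose $a<a_*$ such that $\abs{V(n)}\leq a/n$ for large $n$. Let $u$ be a nonzero solution of \eqref{eq}. We show that $u\notin\ell^2$, and may assume that $u$ is real. Define
\[
M_m=\max_{mq\leq n<(m+1)q}\abs{u(n)}.
\]
This is positive, because $u$ cannot vanish at two consecutive sites.

Let $m$ be large, and let $n$ be a site of the $m$th block with $\abs{u(n)}=M_m$. All implied constants below are independent of $m$. Iterating \eqref{eq} a bounded number of times from two consecutive sites of the block gives $u(n+j)=O(M_m)$ for $\abs j\leq q$.

Let $w(j)=\cos j\kappa+b\sin j\kappa$ be the free solution that agrees with $u(n+j)/u(n)$ at $j=0$ and $j=1$. The difference $d(j)=u(n+j)/u(n)-w(j)$ vanishes at these two points, and
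\[
d(j+1)+d(j-1)-Ed(j)=-V(n+j)\frac{u(n+j)}{u(n)}=O(1/m),\qquad\abs j<q.
\]
Therefore
\begin{equation}\label{approx}
\frac{u(n+j)}{u(n)}=w(j)+O(1/m),\qquad\abs j\leq q.
\end{equation}

By the choice of $n$, we get $\abs{w(j)}\leq1+O(1/m)$ for $q$ consecutive values of $j$, and hence for all $j$. Now \eqref{maxw} yields
\[
\abs b\leq\frac{1-\cos\frac\pi q}{\sin\frac\pi q}+O(1/m)=\tan\frac\pi{2q}+O(1/m).
\]
Changing $b$ by $O(1/m)$ preserves \eqref{approx}, so we may assume that $\abs b\leq\tan\frac\pi{2q}$.

The site $n+q$ lies in the next block. Divide \eqref{step} by $u(n)$, and use \eqref{approx} and \eqref{sumw}. With $v_m=\sup_{l\geq mq}\abs{V(l)}$, this gives
\begin{equation}\label{key}
\frac{M_{m+1}}{M_m}\geq\abs{\frac{u(n+q)}{u(n)}}
\geq1-\frac{v_m}{\sin\kappa}\left(\frac{qB_q}2+O(1/m)\right)
=1-\frac{qv_m}{2a_*}+O(m^{-2}).
\end{equation}
Since $qv_m\leq a/m$ and $a<a_*$, for large $m$ we have
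\[
\frac{M_{m+1}^2}{M_m^2}\geq1-\frac{a}{a_*m}+O(m^{-2})\geq\frac m{m+1}.
\]
Thus the positive sequence $mM_m^2$ is eventually nondecreasing, and
\[
\sum_nu(n)^2\geq\sum_mM_m^2=\infty.\qedhere
\]
\end{proof}

\begin{remark}\label{origin}
In \cite[Lemma 2.4]{CLL}, the radial gain $P$ and the angular drift $T$ over one period are shown to satisfy $P-FT=qB_q$, where $F(t)=2\tan(\frac\pi{2q}-\pi t)$ and $t\in[0,\frac1q]$ is the Pr\"ufer angle. The free solution $R\sin(\pi t+j\kappa)$ has maximum modulus $R\cos(\frac\pi{2q}-\pi t)$, and the logarithmic derivative of this expression in $t$ is $\frac\pi2F(t)$. So the block maximum is what one obtains by integrating the coefficient in their identity.
\end{remark}

\section{Critical Cases}\label{sec4}

We first dispose of the boundary condition.

\begin{lemma}\label{glue}
Suppose that real sequences $V$ and $u\in\ell^2$ satisfy \eqref{eq} for all large $n$, and that $u(n)u(n+1)\neq0$ for infinitely many $n$. Then, for any boundary condition \eqref{bc}, one can redefine $V$ at finitely many sites so that $E$ is an eigenvalue.
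\end{lemma}

\begin{proof}
Let $y$ be a nonzero real free solution satisfying \eqref{bc}. It has no two consecutive zeros, so there is a large $N$ with $y(N)u(N)\neq0$. Scale $y$ so that $y(N)=u(N)$, and replace $u$ by $y$ on $[0,N]$. Set $V(n)=0$ for $n<N$, and choose $V(N)$ so that \eqref{eq} holds at $N$.
\end{proof}

The same formula for $u$ serves in all three cases. For $n\geq2$, let
\[
G(n)=\frac1{\sqrt n\,\ln n},\qquad g(n)=G(n)-G(n+1).
\]
Then $G\in\ell^2$, and $g$ decreases to zero because $G$ is convex and decreases to zero. Moreover,
\begin{equation}\label{gG}
\sum_{m\geq n}g(m)=G(n),\qquad \frac{g(n)}{G(n)}=\frac{1+o(1)}{2n}.
\end{equation}
Let $\theta_n=n\kappa+\theta_0$, where $\theta_0$ will be chosen below, and let $\sigma_n=\sgn(\sin2\theta_n)$. Define
\begin{equation}\label{defu}
u(n)=\sum_{m\geq n}g(m)\,\sigma_m\cos\theta_m\,\sin(\theta_m-\theta_n).
\end{equation}
Then $\abs u\leq G$, so $u\in\ell^2$. For fixed $m$, the sequence $\sin(\theta_m-\theta_n)$ is a free solution that vanishes at $n=m$. Hence
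\[
u(n+1)+u(n-1)-Eu(n)=g(n)\,\sigma_n\cos\theta_n\sin\kappa,\qquad n\geq3.
\]
So at every $n\geq3$ with $u(n)\neq0$, equation \eqref{eq} holds with
\begin{equation}\label{defV}
V(n)=-\frac{g(n)\,\sigma_n\cos\theta_n\sin\kappa}{u(n)}.
\end{equation}
To estimate $u$, expand the sine in \eqref{defu}:
\begin{equation}\label{expand}
u(n)=\frac{\cos\theta_n}2\sum_{m\geq n}g(m)\abs{\sin2\theta_m}
-\sin\theta_n\sum_{m\geq n}g(m)\,\sigma_m\cos^2\theta_m.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{main}(ii) and of Theorem \ref{main2} for odd $q$}]
Take $\theta_0=0$. If $c_m$ is periodic with mean $\bar c$, then $c_m-\bar c$ has bounded partial sums, and summation by parts gives
\[
\sum_{m\geq n}g(m)c_m=\bar c\,G(n)+O(g(n)).
\]
The $q$-periodic sequence $\abs{\sin2\theta_m}$ has mean $\mu=B_q$ by \eqref{sumw}. The $q$-periodic sequence $\sigma_m\cos^2\theta_m$ is odd in $m$, so it has mean zero. Since $q$ is odd, $\abs{\cos\theta_n}$ is bounded away from zero. Thus \eqref{gG} and \eqref{expand} give
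\[
u(n)=\frac\mu2\,G(n)\cos\theta_n\,\bigl(1+O(1/n)\bigr).
\]
In particular $u(n)\neq0$ for large $n$, and \eqref{defV} becomes
\begin{equation}\label{asympV}
V(n)=-\frac{2\sin\kappa}\mu\,\frac{g(n)}{G(n)}\,\sigma_n\,\bigl(1+O(1/n)\bigr).
\end{equation}
As $\abs{\sigma_n}=1$ whenever $q\nmid n$, it follows from \eqref{gG} that $a(V)=\sin\kappa/\mu$. Lemma \ref{glue} completes the proof.
\end{proof}

Theorem \ref{main} is now proved. It remains to treat the other two cases of Theorem \ref{main2}.

\begin{proof}[\textbf{Proof of Theorem \ref{main2} for even $q$}]
Take $\theta_0=\frac\pi{2q}$. Modulo $\pi$, the angles $\theta_m$ run through the odd multiples of $\frac\pi{2q}$. This set is symmetric under $\theta\mapsto-\theta$, and it contains neither $0$ nor $\frac\pi2$. Therefore $\sigma_m\cos^2\theta_m$ has mean zero, $\abs{\sigma_n}=1$, and $\abs{\cos\theta_n}$ is bounded away from zero. The mean of $\abs{\sin2\theta_m}$ is
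\[
\frac2q\sum_{j=0}^{q/2-1}\sin\frac{(2j+1)\pi}q=\frac2{q\sin\frac\pi q}=A_q.
\]
The preceding proof now applies with $\mu=A_q$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2} for irrational $k$}]
Take $\theta_0=0$. If a bounded sequence $c_m$ has Ces\`aro mean $\bar c$, then the partial sums of $c_m-\bar c$ are $o(m)$. Summation by parts and \eqref{gG} then give
\begin{equation}\label{cesaro}
\sum_{m\geq n}g(m)c_m=\bar c\,G(n)+o\bigl(ng(n)+G(n)\bigr)=(\bar c+o(1))\,G(n).
\end{equation}
By Weyl's theorem, $\theta_m$ is equidistributed modulo $\pi$. So $\abs{\sin2\theta_m}$ and $\sigma_m\cos^2\theta_m$ have Ces\`aro means $A_0$ and $0$, respectively. By \eqref{expand}, there is a positive sequence $\delta_n$, decreasing slowly enough to zero, such that
\begin{equation}\label{irr}
u(n)=\frac{A_0}2\,G(n)\bigl(\cos\theta_n+o(\delta_n)\bigr).
\end{equation}

Since $\cos\theta_n$ can now be small, we switch off the potential on
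\[
Z=\{m:\abs{\cos\theta_m}<\delta_m\},
\]
a set of density zero by equidistribution. That is, we replace $\sigma_m$ by $0$ for $m\in Z$ in \eqref{defu}. By \eqref{cesaro}, this changes $u(n)$ by at most
\[
\delta_n\sum_{m\geq n,\ m\in Z}g(m)=o\bigl(\delta_nG(n)\bigr),
\]
so the new $u$ still satisfies \eqref{irr}.

For large $n\in Z$, equation \eqref{eq} holds with $V(n)=0$. For large $n\notin Z$, we have $u(n)=\frac{A_0}2G(n)\cos\theta_n\,(1+o(1))\neq0$. We define $V(n)$ there by \eqref{defV}, and obtain $\abs{nV(n)}\to\sin\kappa/A_0$ along these $n$. Hence $a(V)=\sin\kappa/A_0$. Since $Z$ has density zero, Lemma \ref{glue} applies.
\end{proof}

\begin{remark}
For odd $q$, the same arguments locate the transition to second order. Let $a_*=\sin\kappa/B_q$, and consider the condition
\begin{equation}\label{second}
\abs{V(n)}\leq\frac{a_*}n\left(1+\frac\gamma{\ln n}\right)\quad\text{for large }n.
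\end{equation}
The derivation of \eqref{key} used only $V(n)=O(1/n)$. If \eqref{second} holds with $\gamma=1$, then multiplying the inequalities \eqref{key} gives $M_m^2\geq c/(m\ln m)$ for some $c>0$, so $E$ is not an eigenvalue. If $\gamma>1$, pick $\beta\in(1,\gamma)$ and run the construction with $G(n)=n^{-1/2}(\ln n)^{-\beta/2}$. Then
\[
\frac{g(n)}{G(n)}=\frac1{2n}\left(1+\frac\beta{\ln n}\right)+O(n^{-2}),
\]
and \eqref{asympV} gives a potential satisfying \eqref{second} for which $E$ is an eigenvalue.
\end{remark}

\end{document}
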